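\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\XS}{\mathsf X}
\newcommand{\YS}{\mathsf Y}
\newcommand{\KS}{\mathsf K}
\newcommand{\CS}{\mathsf C}
\newcommand{\TS}{\mathsf S}
\newcommand{\xs}{\mathsf x}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ff}{\mathcal F^{\mathrm f}}
\newcommand{\GG}{\mathcal G}
\newcommand{\BE}{\mathcal B}
\newcommand{\SP}{\mathscr S_\varphi}
\newcommand{\II}{\mathfrak I_\varphi}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\emp}{\varnothing}
\newcommand{\pinf}{{+}\infty}
\newcommand{\pair}[2]{\langle{#1},{#2}\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
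\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0pt,topsep=2pt}

\begin{document}

\title{\sffamily Exact Conditions for the Interchange of\\
Infimization and Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when an infimum can be moved under the integral sign,
for a semifinite measure and mappings with values in an arbitrary
Hausdorff space. Two conditions, one on the set of competing mappings
and one on the integrand, are shown to be sufficient together, and
neither can be weakened. The second condition is automatic in Souslin
spaces and, for Baire integrands, in K-analytic spaces. In a
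completely metrizable space, it is automatic precisely when the
density character lies below a covering number of null sets. We also
characterize the vector spaces of Souslin-valued mappings on which
conjugates and subdifferentials of integral functions can be computed
pointwise.
\end{abstract}

\noindent\textbf{MSC:} 28B20, 46G12, 49J52, 03E17

\section{Introduction}

We look for necessary and sufficient conditions under which
infimization commutes with integration. The setting is the following.

\begin{assumption}\label{a:1}\
\begin{enumerate}[label={\rm[\Alph*]}]
\item
$\XS$ is a nonempty Hausdorff space with Borel $\sigma$-algebra
$\BE_\XS$.
\item
$(\Omega,\FF,\mu)$ is a semifinite measure space, $\FF_\mu$ is the
$\sigma$-algebra of $\mu$-measurable sets (see Section~\ref{sec:21}),
and $\Ff=\{A\in\FF_\mu\mid\mu(A)<\pinf\}$.
\item
$\LL(\Omega;\XS)$ is the set of measurable mappings
$x\colon(\Omega,\FF_\mu)\to(\XS,\BE_\XS)$ whose law
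$\CS\mapsto\mu(A\cap x^{-1}(\CS))$ on each $A\in\Ff$ is a Radon
measure.
\item
$\XX$ is a nonempty subset of $\LL(\Omega;\XS)$.
\end{enumerate}
\end{assumption}

The Radon requirement is void in a Souslin space. In a Banach space
it amounts to strong measurability on sets of finite measure. An
\emph{integrand} is any $\FF_\mu\otimes\BE_\XS$-measurable function
$\varphi\colon\Omega\times\XS\to[-\infty,\pinf]$. We attach to it the
functions
\begin{equation}
\II\colon x\mapsto\int_\Omega\varphi(\cdot,x(\cdot))\,d\mu,\qquad
m_\TS=\inf_{\xs\in\TS}\varphi(\cdot,\xs)\quad(\TS\subset\XS),\qquad
m=m_\XS,
\end{equation}
and we call it \emph{feasible} if $\II(\overline x)<\pinf$ for some
$\overline x\in\XX$. The interchange rule is the identity
\begin{equation}\label{e:1}
\inf_{x\in\XX}\int_\Omega\varphi\big(\omega,x(\omega)\big)\mu(d\omega)
=\int_\Omega\inf_{\xs\in\XS}\varphi(\omega,\xs)\,\mu(d\omega),
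\end{equation}
where the right-hand side is an upper integral if $m$ is not
measurable.

The classical sufficient conditions for \eqref{e:1} are found in
\cite{Hiai77,Rock76,Vala75}. B\`ui and Combettes unified them in
\cite[Theorem~1.2]{Bui23}. There, $\XS$ is a Souslin vector space,
$\mu$ is $\sigma$-finite, $\XX$ is a vector space, $m$ is assumed to
be $\FF$-measurable and to be the infimum along a sequence of
mappings, and $\XX$ must contain suitable truncations of these
mappings. Ruf \cite[Theorem~2.1]{Ruf22} treats complete metric spaces,
general measures, and integrands with no semicontinuity, over what he
calls almost decomposable spaces. When $\XS$ is not separable, his
formula involves an essential infimum over separable subsets in place
of $m$. Rules for Lusin-type integrands on nonseparable Banach spaces
appear in \cite{Garr22}. Necessary and sufficient conditions are given
in \cite{Chan22,Gine09}, but they bear jointly on $\XX$ and $\varphi$
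and concern the essential infimum of
$\{\varphi(\cdot,x(\cdot))\}_{x\in\XX}$, which need not be $m$.

Our conditions bear on $\XX$ and on $\varphi$ separately. To state
them, we write $[z,x]_B$ for the mapping equal to $z$ on $B$ and to
$x$ elsewhere, and $\BE^0_\YS$ for the Baire $\sigma$-algebra of a
space $\YS$. We denote by $\SP$ the family of countable unions of
compact sets $\KS\subset\XS$ such that $\varphi|_{\Omega\times\KS}$
is $\FF_\mu\otimes\BE^0_\KS$-measurable. If $\XS$ is Souslin or
metrizable, $\SP$ is just the family of $\sigma$-compact sets.

\begin{definition}\label{d:1}\
\begin{enumerate}
\item
$\XX$ is \emph{pliant} if, for all $x\in\XX$, $z\in\LL(\Omega;\XS)$,
$A\in\Ff$, $\varepsilon>0$, and Borel $h\colon\XS\to\RR$, there exist
$y\in\XX$ and a measurable set $B\subset A$ such that
\begin{equation}\label{e:pl}
\mu(A\smallsetminus B)\leq\varepsilon\quad\text{and}\quad
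h\circ y=h\circ[z,x]_B\;\;\text{a.e.}
\end{equation}
\item
An integrand $\varphi$ is \emph{tight} if, whenever $A\in\Ff$ and
$\xi\in\RR$ satisfy $m\leq\xi$ on $A$, there exists $\TS\in\SP$ such
that $m_\TS\leq\xi$ a.e.\ on $A$.
\end{enumerate}
\end{definition}

Deleting $h$ from \eqref{e:pl} gives, up to null sets, the
\emph{almost decomposability} of \cite[Definition~2.1]{Ruf22}. It
implies pliancy, and the two notions agree in a Souslin space, where
$h$ can be taken injective. Our first result is the following.

\begin{theorem}[exact interchange principle]\label{t:1}
Under Assumption~\ref{a:1}, the following hold:
\begin{enumerate}
\item\label{t:1i}
If $\XX$ is pliant, then \eqref{e:1} holds for every feasible tight
integrand.
\item\label{t:1ii}
If \eqref{e:1} holds for every feasible tight integrand, then $\XX$
is pliant.
\item\label{t:1iii}
If \eqref{e:1} holds for an integrand $\varphi$, with a finite common
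value, then $\varphi$ is tight.
\end{enumerate}
\end{theorem}

Our second result identifies spaces in which tightness need not be
checked. For an infinite cardinal $\kappa$, it uses the property
\begin{equation}\label{e:C}\tag{$\mathrm C_\kappa$}
\parbox{0.8\textwidth}{no set of positive measure is covered by
$\kappa$ null sets that all belong to one countably generated
sub-$\sigma$-algebra of $\FF_\mu$.}
\end{equation}

\begin{theorem}\label{t:2}
Under Assumption~\ref{a:1}, the following hold:
\begin{enumerate}
\item\label{t:2i}
Let $\XS$ be a Souslin space. Then every integrand is tight and $m$
is measurable. Hence \eqref{e:1} holds for every feasible integrand
if and only if $\XX$ is almost decomposable.
\item\label{t:2ii}
Let $\XS$ be K-analytic. Suppose that $\varphi$ is
$\FF_\mu\otimes\BE^0_\XS$-measurable, or is the sum of a real-valued
function of this kind and a lower semicontinuous function of $\xs$
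alone. Then $\varphi$ is tight and $m$ is measurable.
\item\label{t:2iii}
Let $\XS$ be completely metrizable with density character $\kappa$.
Then every integrand is tight if and only if \eqref{e:C} holds. Hence
\eqref{e:1} holds for every feasible integrand if and only if $\XX$
is pliant and \eqref{e:C} holds.
\end{enumerate}
\end{theorem}

For Polish spaces, the sufficiency statement in \ref{t:2i} is due to
Ruf, and its extension to Souslin spaces is routine. To our knowledge,
Theorem~\ref{t:1} and the remaining assertions of Theorem~\ref{t:2}
are new. Section~\ref{sec:3} contains the selection theorem on which
they rest, and Theorem~\ref{t:1} is proved in Section~\ref{sec:4}.
In Section~\ref{sec:5}, we prove Theorem~\ref{t:2}, recover
\cite[Theorem~1.2]{Bui23} from the case of a countable space $\XS$,
and show that \eqref{e:1} is independent of ZFC in the Hilbert space
$\ell^2(\omega_1)$. Section~\ref{sec:6} deals with vector spaces of
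mappings, for which pliancy reduces to a simple local condition, and
gives exact conditions for the conjugate and subdifferential rules.

\section{Notation and background}

Assumption~\ref{a:1} is in force from now on.

\subsection{Measure theory}\label{sec:21}

Semifiniteness means that each set of infinite measure has a subset of
finite positive measure. A set $E$ lies in $\FF_\mu$ if $E\cap A$ is
in the completion of $\FF$ for every $A\in\FF$ of finite measure, and
$\mu(E)$ is the supremum of the measures of these sets. This defines a
complete semifinite extension of $\mu$, which is the completion when
$\mu$ is $\sigma$-finite \cite[\S213]{Frem}. The terms measurable,
null, and a.e.\ refer to this extension. A set is measurable, or null,
as soon as its intersection with each $A\in\Ff$ is.

Let $\LL^1$ be the space of real-valued integrable functions. For any
$\theta\colon\Omega\to[-\infty,\pinf]$, we set
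$\theta^+=\max\{\theta,0\}$ and
\begin{equation}\label{e:up}
\int_\Omega\theta\,d\mu=\inf\bigg\{\int_\Omega\varrho\,d\mu\;\bigg|\;
\varrho\in\LL^1,\;\theta\leq\varrho\;\text{a.e.}\bigg\}.
\end{equation}
By semifiniteness, if $\theta$ is measurable, this is the Lebesgue
integral when $\theta^+$ is integrable and $\pinf$ otherwise, as in
\cite{Bui23}. The set $\LL(\Omega;\XS)$ contains the constants. It is
stable under modifications on null sets and under gluing along
countable measurable partitions.

We use two classical results. \emph{Lusin's theorem}
\cite[\S418]{Frem}: given a finite Radon measure on $\XS$ and a Borel
function $h\colon\XS\to\RR$, the measure is carried by countably many
compact sets on each of which $h$ is continuous. The \emph{lifting
theorem} \cite[341K]{Frem}: in a complete, finite, nonzero measure
space, there is a Boolean homomorphism from the measure algebra to the
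measurable sets which sends each class to one of its members.

\subsection{Topological spaces}

The Baire $\sigma$-algebra is generated by the continuous real
functions or, equivalently, by their zero sets. A Souslin space is a
Hausdorff continuous image of $\NN^\NN$. In such a space, nonempty
Borel sets are Souslin, compact sets are metrizable, finite Borel
measures are Radon, and the Borel $\sigma$-algebra is countably
generated, so that there is a Borel injection into $\RR$
\cite[Chapters~6--7]{Boga07}. The Stone space of the measure algebra
of a finite measure is compact and extremally disconnected
\cite[\S314, \S322]{Frem}. \emph{Gleason's theorem} \cite{Glea58}
states that a continuous surjection from a compact Hausdorff space
onto an extremally disconnected compact Hausdorff space has a
continuous right inverse.

Let $\kappa$ be an infinite cardinal with the discrete topology. The
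set $\kappa^{<\NN}$ of finite sequences in $\kappa$ has cardinality
$\kappa$. We write $\sigma|n=(\sigma_0,\ldots,\sigma_{n-1})$, and
denote concatenation by juxtaposition. A mapping
$\Gamma\colon\kappa^\NN\to2^\XS$ is \emph{usco} if its values are
compact, possibly empty, and
$\{\sigma\mid\Gamma(\sigma)\subset\mathsf V\}$ is open for every open
set $\mathsf V$. An usco mapping has a closed graph and sends compact
sets to compact sets, and every closed subset of its graph is the
graph of an usco mapping \cite[\S422]{Frem}. The sets
$\bigcup_\sigma\Gamma(\sigma)$, with $\Gamma$ usco, are called
\emph{$\kappa$-K-analytic}, and \emph{K-analytic} if $\kappa=\aleph_0$.

Souslin sets and $\sigma$-compact sets are K-analytic, and closed
subsets of $\kappa$-K-analytic sets are $\kappa$-K-analytic. The
density character of $\XS$ is the least infinite $\kappa$ for which
there is a dense family $(\mathsf a_i)_{i\in\kappa}$. A complete
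metric space $(\XS,\mathsf d)$ with such a family is
$\kappa$-K-analytic. Indeed, set $\Gamma(\sigma)=\bigcap_{n}\{\xs\mid
\mathsf d(\xs,\mathsf a_{\sigma_n})\leq2^{-n}\}$. By completeness, an
open set containing $\Gamma(\sigma)$ contains the intersection of
finitely many of these balls, so $\Gamma$ is usco.

\section{A selection theorem}\label{sec:3}

Let $\kappa$ be an infinite cardinal, let $\GG\subset\FF_\mu$ be a
$\sigma$-algebra, and let $\pi\colon\Omega\times\XS\to\Omega$ be the
projection.

\begin{definition}
A set $G\subset\Omega\times\XS$ is \emph{$(\kappa,\GG)$-analytic} if
there exist a family $(A_s)_{s\in\kappa^{<\NN}}$ in $\GG$ and an usco
mapping $\Gamma\colon\kappa^\NN\to2^\XS$ such that
\begin{equation}\label{e:an}
G=\bigcup_{\sigma\in\kappa^\NN}
\bigg(\bigcap_{n\in\NN}A_{\sigma|n}\bigg)\times\Gamma(\sigma).
\end{equation}
It is \emph{analytic} if it is $(\aleph_0,\FF_\mu)$-analytic.
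\end{definition}

\begin{lemma}\label{l:1}\
\begin{enumerate}
\item\label{l:1i}
Countable unions and countable intersections of
$(\kappa,\GG)$-analytic sets are $(\kappa,\GG)$-analytic.
\item\label{l:1ii}
Let $\YS\subset\XS$ and let $\mathscr C\subset2^\YS$ contain $\YS$.
Suppose that, for every $\CS\in\mathscr C$, both $\CS$ and
$\YS\smallsetminus\CS$ are countable unions of $\kappa$-K-analytic
sets. Let $\BE$ be the $\sigma$-algebra on $\YS$ generated by
$\mathscr C$. Then every set in $\GG\otimes\BE$ is
$(\kappa,\GG)$-analytic.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:1i}: Let $G_j$ be given by $(A^j_s)$ and $\Gamma^j$, for
$j\in\NN\subset\kappa$. For the union, take $A_\emp=\Omega$,
$A_{js}=A^j_s$, and $\Gamma(j\sigma)=\Gamma^j(\sigma)$, with empty
values when the first term is not in $\NN$. For the intersection,
partition $\NN$ into infinite sets $(P_j)_{j\in\NN}$. Given a finite
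or infinite sequence $s$, let $s^j$ be the subsequence of its terms
with indices in $P_j$. Then $\sigma\mapsto(\sigma^j)_{j\in\NN}$ is a
homeomorphism of $\kappa^\NN$ onto $(\kappa^\NN)^\NN$. Set
$A_s=\bigcap_jA^j_{s^j}$ and
$\Gamma(\sigma)=\bigcap_j\Gamma^j(\sigma^j)$. The graph of $\Gamma$ is
a closed subset of that of $\sigma\mapsto\Gamma^0(\sigma^0)$, so
$\Gamma$ is usco. These data represent $\bigcap_jG_j$.

\ref{l:1ii}: The product of a set in $\GG$ and a $\kappa$-K-analytic
set is $(\kappa,\GG)$-analytic. Hence, by \ref{l:1i}, the subsets of
$\Omega\times\YS$ which are $(\kappa,\GG)$-analytic along with their
complements in $\Omega\times\YS$ form a $\sigma$-algebra containing
$A\times\CS$ for all $A\in\GG$ and $\CS\in\mathscr C$.
\end{proof}

\begin{lemma}\label{l:2}
Let $\Gamma\colon\kappa^\NN\to2^\XS$ be usco, let $B\in\Ff$, and let
$u=(u_n)_{n\in\NN}\colon B\to\kappa^\NN$. Suppose that each $u_n$ is
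measurable with finite range, and that $\Gamma(u(\omega))\neq\emp$ for
every $\omega\in B$. Then there exists $z\in\LL(\Omega;\XS)$ such that
$z(\omega)\in\Gamma(u(\omega))$ for almost every $\omega\in B$.
\end{lemma}
\begin{proof}
We may assume that $\mu(B)>0$. Let $Z$ be the Stone space of the
measure algebra of $B$, and let $\widehat E$ be the clopen set
associated with a measurable set $E\subset B$. Fix a lifting and let
$\iota(\omega)\in Z$ be the ultrafilter of those classes whose lifting
contains $\omega$. Then $\iota^{-1}(\widehat E)$ differs from $E$ by a
null set.

Let $U\subset Z$ be open. Choose an increasing sequence $(E_k)$ such
that $\widehat E_k\subset U$ and
$\mu(E_k)\to\sup\{\mu(E)\mid\widehat E\subset U\}$, and set
$F=\bigcup_kE_k$. If $\widehat E\subset U$, then $E\smallsetminus F$
is null. Hence $U\subset\widehat F$ and
\begin{equation}
\bigcup_{k\in\NN}\iota^{-1}(\widehat E_k)\subset\iota^{-1}(U)\subset
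\iota^{-1}(\widehat F).
\end{equation}
The two outer sets have the same measure. Thus $\iota$ is Borel
measurable and its law is inner regular on open sets. Since $Z$ is
compact, this law is Radon.

Define a continuous mapping $v\colon Z\to\kappa^\NN$ by $v_n=i$ on
$\widehat{[u_n=i]}$. Then $v\circ\iota=u$ a.e. For every $\zeta\in Z$
and $n\in\NN$, the set $[u|n=v(\zeta)|n]$ is not null, because its
associated clopen set contains $\zeta$. Therefore
$v(Z)\subset\overline{u(B)}$. Since
$\{\sigma\mid\Gamma(\sigma)\neq\emp\}$ is closed, $\Gamma\circ v$ has
nonempty values. Its graph is closed in the compact space
$Z\times\Gamma(v(Z))$ and projects onto $Z$. Gleason's theorem yields
a continuous mapping $g\colon Z\to\XS$ such that
$g(\zeta)\in\Gamma(v(\zeta))$ for every $\zeta$. Continuous images of
Radon measures being Radon, we can take $z=g\circ\iota$ on $B$ and $z$
constant elsewhere.
\end{proof}

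\begin{theorem}\label{t:3}
Let $G$ be $(\kappa,\GG)$-analytic and let $A\in\GG\cap\Ff$. Then
there exist $B\in\GG$, $B\subset A$, and $z\in\LL(\Omega;\XS)$ such
that $(\omega,z(\omega))\in G$ for every $\omega\in B$, and
$(A\cap\pi(G))\smallsetminus B$ is covered by at most $\kappa$ null
sets belonging to $\GG$. In particular, the projection of an analytic
set is measurable.
\end{theorem}
\begin{proof}
Represent $G$ by \eqref{e:an} and let $\Sigma$ be the closed set
$\{\sigma\mid\Gamma(\sigma)\neq\emp\}$. Set $A^0_s=A\cap A_s$ if $s$
is an initial segment of a point of $\Sigma$, and $A^0_s=\emp$
otherwise. Then
$A\cap\pi(G)=\bigcup_\sigma\bigcap_nA^0_{\sigma|n}$ and
\begin{equation}\label{e:br}
\omega\in\bigcap_{n\in\NN}A^0_{\sigma|n}\quad\Rightarrow\quad
\emp\neq\{\omega\}\times\Gamma(\sigma)\subset G.
\end{equation}
We define sets $A^\alpha_s\subset A^0_s$ in $\GG$ by recursion on the
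ordinal $\alpha<\kappa^+$, for all $s$ at once. Given the sets of
index $\alpha$, choose a countable set $D^\alpha_s\subset\kappa$ for
which $U^\alpha_s=\bigcup_{i\in D^\alpha_s}A^\alpha_{si}$ has the
largest possible measure. Then
\begin{equation}\label{e:n1}
(\forall i\in\kappa)\quad
\mu(A^\alpha_{si}\smallsetminus U^\alpha_s)=0,
\end{equation}
and we set $A^{\alpha+1}_s=A^\alpha_s\cap U^\alpha_s$. At a limit
ordinal $\beta$, choose ordinals $\alpha_k<\beta$ such that
$\mu(A^{\alpha_k}_s)\to\inf_{\alpha<\beta}\mu(A^\alpha_s)$ and set
$A^\beta_s=\bigcap_kA_s^{\alpha_k}$. By induction,
$A^\beta_s\smallsetminus A^\alpha_s$ is null whenever $\alpha<\beta$.
Indeed, at a limit ordinal $\beta$, its measure is at most
$\max\{\mu(A_s^{\alpha_k})-\mu(A^\alpha_s),0\}$, which tends to $0$.

Consequently, for each $s$, the inequality
$\mu(A^{\alpha+1}_s)<\mu(A^\alpha_s)$ holds for only countably many
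$\alpha$. As there are $\kappa$ sequences $s$, some $\delta<\kappa^+$
satisfies
\begin{equation}\label{e:n2}
(\forall s\in\kappa^{<\NN})\quad
\mu(A^\delta_s\smallsetminus U^\delta_s)=0.
\end{equation}
Let $N$ be the union of the null sets in \eqref{e:n2} and of those in
\eqref{e:n1} with $\alpha\leq\delta$. There are at most $\kappa$ of
them, and they belong to $\GG$. Closing off in countably many steps,
we find a nonempty countable set $D\subset\kappa$ such that
$D^\delta_s\subset D$ for every $s\in D^{<\NN}$. Set
\begin{equation}\label{e:B}
B=A^\delta_\emp\smallsetminus\bigcup_{s\in D^{<\NN}}
(A^\delta_s\smallsetminus U^\delta_s)\in\GG.
\end{equation}
Let $\omega\in(A\cap\pi(G))\smallsetminus N$ and take $\sigma$ such
that $\omega\in\bigcap_nA^0_{\sigma|n}$. If
$\omega\in\bigcap_nA^\alpha_{\sigma|n}$ with $\alpha<\delta$, then
$\omega\in\bigcap_nU^\alpha_{\sigma|n}$ because $\omega\notin N$, and
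so $\omega\in\bigcap_nA^{\alpha+1}_{\sigma|n}$. This membership also
persists at limit ordinals. Hence $\omega\in A^\delta_\emp$ and, in
turn, $\omega\in B$. Thus $(A\cap\pi(G))\smallsetminus B\subset N$.

Now enumerate $D$. For $\omega\in B$, define $u(\omega)\in D^\NN$
recursively by letting $u_n(\omega)$ be the first $i\in D$ such that
$\omega\in A^\delta_{(u(\omega)|n)i}$. Such an $i$ exists by
\eqref{e:B}, and each $u_n$ is measurable. By \eqref{e:br},
$\emp\neq\{\omega\}\times\Gamma(u(\omega))\subset G$. Choose finite
sets $F_{k,n}\subset D$ such that
$\mu([u_n\notin F_{k,n}])\leq2^{-k-n}$. The sets
$B_k=\bigcap_n[u_n\in F_{k,n}]$ cover almost all of $B$, and
Lemma~\ref{l:2} applies to each of them. Gluing the resulting
mappings, and then making a modification on a null set, produces $z$.

Finally, if $\kappa=\aleph_0$ and $\GG=\FF_\mu$, then $A\cap\pi(G)$
differs from $B$ by a null set, for any $A\in\Ff$. So $\pi(G)$ is
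measurable.
\end{proof}

\begin{remark}
For $\kappa=\aleph_0$ and $\XS$ Souslin, Theorem~\ref{t:3} is the von
Neumann--Aumann theorem. Selections in nonmetrizable compact spaces,
and the use of liftings to construct them, are also classical; see
\cite{Edga76,Evst88,Graf82}. We claim no novelty for Lemmas~\ref{l:1}
and~\ref{l:2}. The transfinite recursion is a measure-algebra version
of the absoluteness argument which links random reals with the
measurability of projective sets \cite{Bart95,Juda89}.
\end{remark}

\section{Proof of the exact interchange principle}\label{sec:4}

We first relate an integrand to the family $\SP$, which is stable
under countable unions.

\begin{lemma}\label{l:3}
Let $\varphi$ be an integrand. Then the following hold:
\begin{enumerate}
\item\label{l:3i}
There exist a Borel function $h\colon\XS\to\RR$ and an
$\FF_\mu\otimes\BE_\RR$-measurable function $\psi$ such that
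$\varphi(\omega,\xs)=\psi(\omega,h(\xs))$ for all $(\omega,\xs)$.
\item\label{l:3ii}
Let $(z_n)_{n\in\NN}$ be a sequence in $\LL(\Omega;\XS)$ and let $E$
be a countable union of sets in $\Ff$. Then there exists $\TS\in\SP$
such that $m_\TS\leq\inf_n\varphi(\cdot,z_n(\cdot))$ a.e.\ on $E$.
\item\label{l:3iii}
Let $\TS\in\SP$ and $A\in\Ff$. Then $m_\TS$ is measurable and there is
a sequence $(z_n)_{n\in\NN}$ in $\LL(\Omega;\XS)$ such that
$\inf_n\varphi(\cdot,z_n(\cdot))\leq m_\TS$ a.e.\ on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:3i}: There are Borel sets $(\CS_n)_{n\in\NN}$, generating a
$\sigma$-algebra $\BE$, such that $\varphi$ is
$\FF_\mu\otimes\BE$-measurable. Set $h=\sum_n3^{-n}1_{\CS_n}$. The
mapping $(\omega,\xs)\mapsto(\omega,h(\xs))$ generates
$\FF_\mu\otimes\BE$, and the Doob--Dynkin lemma provides $\psi$.

\ref{l:3ii}: By \ref{l:3i}, each compact set on which $h$ is
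continuous belongs to $\SP$. Lusin's theorem, applied to the laws of
the mappings $z_n$ on the sets that make up $E$, gives $\TS\in\SP$
such that $z_n(\omega)\in\TS$ for every $n$ and almost every
$\omega\in E$.

\ref{l:3iii}: Apply Lemma~\ref{l:1}\ref{l:1ii} to the zero sets of
each compact set that makes up $\TS$. With Lemma~\ref{l:1}\ref{l:1i},
this shows that $[\varphi<q]\cap(\Omega\times\TS)$ is analytic for
every rational $q$. By Theorem~\ref{t:3}, its projection $[m_\TS<q]$
is measurable, and some $z_q\in\LL(\Omega;\XS)$ satisfies
$\varphi(\cdot,z_q(\cdot))<q$ a.e.\ on $A\cap[m_\TS<q]$. The countable
family $(z_q)$ has the required property.
\end{proof}

The next formula evaluates the left-hand side of \eqref{e:1} for every
feasible integrand, tight or not.

\begin{proposition}\label{p:1}
Suppose that $\XX$ is pliant, let $\varphi$ be an integrand, let
$\overline x\in\XX$ satisfy $\II(\overline x)<\pinf$, and set
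$\vartheta=\varphi(\cdot,\overline x(\cdot))$. Then
\begin{equation}\label{e:for}
\inf_{x\in\XX}\II(x)=\min_{\TS\in\SP}J(\TS),\quad\text{where}\quad
J(\TS)=\int_\Omega\min\{\vartheta,m_\TS\}\,d\mu.
\end{equation}
\end{proposition}
\begin{proof}
Since $J$ is decreasing and $\SP$ is stable under countable unions,
the minimum is attained. For $\varrho\in\LL^1$, the set
$E_\varrho=[\varrho\neq0]\cup[\vartheta>0]$ is a countable union of
sets in $\Ff$, and $\vartheta\leq0=\varrho$ outside it. Hence
\begin{equation}\label{e:E}
m_\TS\leq\varrho\;\text{a.e.\ on}\;E_\varrho\quad\Rightarrow\quad
J(\TS)\leq\int_\Omega\varrho\,d\mu.
\end{equation}
If $x\in\XX$ and $\varphi(\cdot,x(\cdot))\leq\varrho$ a.e., then
Lemma~\ref{l:3}\ref{l:3ii} provides $\TS\in\SP$ to which \eqref{e:E}
applies. By \eqref{e:up}, $\min J\leq\II(x)$.

Conversely, let $\TS\in\SP$ and $\varrho\in\LL^1$ satisfy
$\min\{\vartheta,m_\TS\}\leq\varrho$ a.e., and let $\varepsilon>0$.
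The function $g=\vartheta^++|\varrho|$ is integrable. Choose $A\in\Ff$
such that $\int_{\complement A}g\,d\mu\leq\varepsilon$, and $\eta>0$
such that $\eta\mu(A)\leq\varepsilon$ and
$\int_Dg\,d\mu\leq\varepsilon$ whenever $\mu(D)\leq\eta$. Adjoining
$\overline x$ to the sequence in Lemma~\ref{l:3}\ref{l:3iii}, we get a
sequence $(z_n)$ such that
$\inf_n\varphi(\cdot,z_n(\cdot))\leq\varrho$ a.e.\ on $A$. Let
$z(\omega)=z_n(\omega)$, where $n$ is the first index for which
$\varphi(\omega,z_n(\omega))<\varrho(\omega)+\eta$, and let
$z(\omega)=\overline x(\omega)$ if there is none. Then
$z\in\LL(\Omega;\XS)$. Pliancy, applied with the function $h$ of
Lemma~\ref{l:3}\ref{l:3i}, gives $y\in\XX$ and $B\subset A$ such that
$\mu(A\smallsetminus B)\leq\eta$,
$\varphi(\cdot,y(\cdot))\leq\varrho+\eta$ a.e.\ on $B$, and
$\varphi(\cdot,y(\cdot))=\vartheta$ a.e.\ on $\complement B$. Thus
\begin{equation}
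\II(y)\leq\int_B(\varrho+\eta)\,d\mu+
\int_{\complement B}\vartheta^+d\mu
\leq\int_\Omega\varrho\,d\mu+\varepsilon+\int_{\complement B}g\,d\mu
\leq\int_\Omega\varrho\,d\mu+3\varepsilon.
\end{equation}
It follows from \eqref{e:up} that $\inf\II(\XX)\leq J(\TS)$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t:1}]
\ref{t:1i}: The inequality $\geq$ in \eqref{e:1} is clear. Keep the
notation of the preceding proof, and let $\varrho\in\LL^1$ satisfy
$m\leq\varrho$ outside a null set $N$. Write
$E_\varrho\smallsetminus N=\bigcup_kA_k$ with $A_k\in\Ff$. For every
$k$ and every rational $q$, tightness gives $\TS_{k,q}\in\SP$ such
that $m_{\TS_{k,q}}\leq q$ a.e.\ on $A_k\cap[\varrho\leq q]$. The
union $\TS$ of these sets satisfies $m_\TS\leq\varrho$ a.e.\ on
$E_\varrho$. By \eqref{e:for} and \eqref{e:E},
$\inf\II(\XX)\leq\int_\Omega\varrho\,d\mu$. Taking the infimum over
$\varrho$ yields \eqref{e:1}.

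\ref{t:1ii}: Take $x$, $z$, $A$, $\varepsilon$, and $h$ as in
Definition~\ref{d:1}, set $w=[z,x]_A$, and define
\begin{equation}
\varphi(\omega,\xs)=
\begin{cases}
0,&\text{if}\;h(\xs)=h(w(\omega));\\
1,&\text{if}\;h(\xs)=h(x(\omega))\neq h(w(\omega));\\
\pinf,&\text{otherwise.}
\end{cases}
\end{equation}
This integrand is feasible since $\varphi(\cdot,x(\cdot))\leq1_A$. It
is tight by Lemma~\ref{l:3}\ref{l:3ii}, since
$m=0=\varphi(\cdot,w(\cdot))$. Hence some $y\in\XX$ satisfies
$\II(y)\leq\varepsilon$. Set $B=A\cap[h\circ y=h\circ z]$. Since
$\varphi(\cdot,y(\cdot))<\pinf$ a.e., we have $h\circ y=h\circ x$
a.e.\ on $\complement B$ and $\varphi(\cdot,y(\cdot))=1$ a.e.\ on
$A\smallsetminus B$. This gives \eqref{e:pl}.

\ref{t:1iii}: Suppose that $m\leq\xi$ on $A\in\Ff$. Take $(x_n)$ in
$\XX$ such that the functions $\theta_n=\varphi(\cdot,x_n(\cdot))$ are
integrable and $\II(x_n)\to\int_\Omega m\,d\mu$. By
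Lemma~\ref{l:3}\ref{l:3ii}, there is $\TS\in\SP$ such that
$m_\TS\leq\inf_n\theta_n$ a.e.\ on $A$. Since
$m\leq\theta_n-1_A(\theta_n-\xi)^+$ a.e.,
\begin{equation}
\int_A(m_\TS-\xi)^+d\mu\leq\int_A(\theta_n-\xi)^+d\mu
\leq\II(x_n)-\int_\Omega m\,d\mu\to0.
\end{equation}
Therefore $m_\TS\leq\xi$ a.e.\ on $A$.
\end{proof}

\begin{remark}\label{r:1}
Suppose that $\XX$ is almost decomposable. Then \eqref{e:for} and
Theorem~\ref{t:1}\ref{t:1i} remain true if $\varphi$ is only
$\FF_\mu\otimes\BE_\KS$-measurable on $\Omega\times\KS$ for each
compact set $\KS$. Indeed, $h$ is no longer needed to construct $y$,
and in Lemma~\ref{l:3}\ref{l:3ii} one applies \ref{l:3i} separately on
countably many compact sets carrying the laws involved. For semifinite
measures, \eqref{e:for} thus extends Ruf's formula
\cite[Theorem~2.1]{Ruf22} from complete metric spaces to all Hausdorff
spaces, with the sets in $\SP$ in the role of the separable sets.
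\end{remark}

\section{Tight integrands and pliant sets}\label{sec:5}

\subsection{Tight integrands}

\begin{proof}[\bfseries Proof of Theorem~\ref{t:2}]
Suppose that $m\leq\xi$ on $A\in\Ff$. Assume for the moment that the
strict sublevel sets of $\varphi$ are $(\kappa,\GG)$-analytic, where
$A\in\GG$ and no set of positive measure is covered by $\kappa$ null
sets in $\GG$. Apply Theorem~\ref{t:3} to $G_n=[\varphi<\xi+2^{-n}]$
to get $B_n$ and $z_n$. Since $A\subset\pi(G_n)$, the measurable set
$A\smallsetminus B_n$ is covered by $\kappa$ null sets in $\GG$, so it
is null. Thus $\inf_n\varphi(\cdot,z_n(\cdot))\leq\xi$ a.e.\ on $A$,
and Lemma~\ref{l:3}\ref{l:3ii} gives $\TS\in\SP$ such that
$m_\TS\leq\xi$ a.e.\ on $A$. In particular, an integrand with analytic
strict sublevel sets is tight, and $m$ is then measurable because
$[m<\xi]=\pi([\varphi<\xi])$.

\ref{t:2i}: Lemma~\ref{l:1}\ref{l:1ii} applies with
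$\mathscr C=\BE_\XS$. The last assertion follows from
Theorem~\ref{t:1}.

\ref{t:2ii}: Lemma~\ref{l:1}\ref{l:1ii} applies to the family of zero
sets, which are closed and have $F_\sigma$ complements. This settles
the first case. In the second, write
$\varphi(\omega,\xs)=\psi(\omega,\xs)+\mathsf f(\xs)$ and note that
$[\varphi<\xi]=\bigcup_{q\in\mathbb Q}
([\psi<\xi-q]\cap(\Omega\times[\mathsf f\leq q]))$ is analytic.

\ref{t:2iii}: Suppose that \eqref{e:C} holds. Given $\varphi$ and $A$,
there is a countably generated $\GG\subset\FF_\mu$ which contains $A$
and makes $\varphi$ $\GG\otimes\BE_\XS$-measurable.
Lemma~\ref{l:1}\ref{l:1ii} applies to the family of closed sets, and
the first paragraph shows that $\varphi$ is tight.

Now suppose that \eqref{e:C} fails, so that $\kappa$ is uncountable.
By semifiniteness, some $A\in\Ff$ with $\mu(A)>0$ is covered by null
sets $(N_i)_{i\in\kappa}$ from a countably generated $\sigma$-algebra
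$\GG$. Let $\{I_j\}_{j\in\NN}$ be an algebra of subsets of $A$ which
generates the trace of $\GG$ on $A$. By Carath\'eodory's construction,
there are sets $P(i,k)\subset\NN$ such that
$A\cap N_i\subset\bigcup_{j\in P(i,k)}I_j$ and
$\sum_{j\in P(i,k)}\mu(I_j)\leq2^{-k}$. The sets
$M_i=\bigcap_k\bigcup_{j\in P(i,k)}I_j$ are null and their union is
$A$. Fix a compatible distance, let $\mathsf D_n$ be a maximal
$2^{-n}$-separated subset of $\XS$, and set
$\mathsf D=\bigcup_n\mathsf D_n$. Since $\mathsf D$ is dense, there is
a surjection $p\colon\mathsf D\to\kappa$. Every subset of $\mathsf D$
is an $F_\sigma$ set. Hence
\begin{equation}
W=\bigcup_{\xs\in\mathsf D}M_{p(\xs)}\times\{\xs\}
=\bigcap_{k\in\NN}\bigcup_{j\in\NN}
I_j\times\{\xs\in\mathsf D\mid j\in P(p(\xs),k)\}
\in\FF_\mu\otimes\BE_\XS.
\end{equation}
Set $\varphi=-1_W$. Then $m=-1_A$. On the other hand, a
$\sigma$-compact set $\TS$ meets $\mathsf D$ in a countable set, so
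$m_\TS=0$ a.e. Thus $\varphi$ is not tight. Moreover,
Lemma~\ref{l:3}\ref{l:3ii} shows that $\II=0$ on $\LL(\Omega;\XS)$.
So $\varphi$ is feasible and violates \eqref{e:1}, whatever $\XX$ is.
The last assertion now follows from Theorem~\ref{t:1}.
\end{proof}

The cardinals $\operatorname{cov}(\mathcal N)$ and
$\operatorname{add}(\mathcal N)$ are the least numbers of Lebesgue
null sets whose union is, respectively, $\RR$ and a set that is not
null. Both lie between $\aleph_1$ and $2^{\aleph_0}$, and both equal
$2^{\aleph_0}$ under Martin's axiom \cite{Bart95}.

\begin{example}\label{ex:1}
Let $\XS$ be completely metrizable with density character $\kappa$,
and let $\XX=\LL(\Omega;\XS)$.
\begin{enumerate}
\item\label{ex:1i}
For Lebesgue measure on $[0,1]$, \eqref{e:1} holds for every feasible
integrand if and only if $\kappa<\operatorname{cov}(\mathcal N)$. This
is false for $\XS=\ell^\infty$, and it is independent of ZFC for
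$\XS=\ell^2(\omega_1)$.
\item\label{ex:1ii}
The rule \eqref{e:1} holds for every semifinite measure space and
every feasible integrand if and only if
$\kappa<\operatorname{add}(\mathcal N)$.
\end{enumerate}
\end{example}
\begin{proof}
\ref{ex:1i}: Null sets are contained in Borel null sets, and the
rational translates of a set of positive measure cover almost all of
$\RR$. So \eqref{e:C} means that
$\kappa<\operatorname{cov}(\mathcal N)$. The density character of
$\ell^\infty$ is $2^{\aleph_0}$. That of $\ell^2(\omega_1)$ is
$\aleph_1$, for which the inequality fails under the continuum
hypothesis and holds under Martin's axiom with
$2^{\aleph_0}>\aleph_1$.

\ref{ex:1ii}: If $\kappa\geq\operatorname{add}(\mathcal N)$, some
union $\Omega\subset[0,1]$ of $\kappa$ Borel null sets is not null.
Outer Lebesgue measure on the Borel subsets of $\Omega$ violates
\eqref{e:C}. Now let $\kappa<\operatorname{add}(\mathcal N)$ and let
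$A\in\Ff$ be covered by $\kappa$ null sets in a countably generated
$\sigma$-algebra. These sets have the form $g^{-1}(M_i)$, for one
measurable function $g\colon\Omega\to\RR$ and Borel sets $M_i$ that
are null for the law $\nu$ of $g$ on $A$. The sets $M_i$ contain no
atom of $\nu$, and the atomless part of $\nu$ is zero or Borel
isomorphic to a multiple of Lebesgue measure on $[0,1]$. Hence
$\bigcup_iM_i$ is $\nu$-null and $\mu(A)=0$.
\end{proof}

\begin{example}
Let $\XS$ be the dual of any Banach space $\mathsf E$, with the
weak$^*$ topology. It is $\sigma$-compact, but in general neither
Souslin nor metrizable. Let $\mathsf f\colon\XS\to[-\infty,\pinf]$ be
lower semicontinuous and let $y\colon\Omega\to\mathsf E$ be a
pointwise limit of measurable simple mappings. By
Theorem~\ref{t:2}\ref{t:2ii}, the integrand
$(\omega,\xs)\mapsto\mathsf f(\xs)-\pair{y(\omega)}{\xs}$ is tight.
When it is feasible, it therefore satisfies \eqref{e:1} on every
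pliant set, for instance on
$\{x\in\LL(\Omega;\XS)\mid\int_\Omega\|x\|^2d\mu<\pinf\}$.
\end{example}

The next two examples show that two of the remaining hypotheses cannot
be removed.

\begin{example}[Baire measurability]
Let $\Omega=[0,1]$ carry Lebesgue measure and let $\XS$ be the
one-point compactification of the discrete set $[0,1]$. All subsets of
$\XS$ are Borel, so $\varphi=-1_{\{(\omega,\omega)\mid\omega\in
\Omega\}}$ is an integrand. Finite Radon measures on $\XS$ are carried
by countable sets. Hence $\II=0$ on $\LL(\Omega;\XS)$, whereas $m=-1$.
Thus $\BE^0_\XS$ cannot be replaced by $\BE_\XS$ in
Theorem~\ref{t:2}\ref{t:2ii}, and $\SP$ cannot be replaced by the
family of all $\sigma$-compact sets in \eqref{e:for}.
\end{example}

\begin{example}[semifiniteness]
There is a Borel set $G\subset\RR^2$ which projects onto $\RR$ and
contains the graph of no Borel function \cite[Section~18]{Kech95}. The
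Borel sets over which $G$ does contain a Borel graph form a proper
$\sigma$-ideal. Let $\mu$ be $0$ on this ideal and $\pinf$ on all
other Borel sets, let $\XX$ consist of all Borel functions from $\RR$
to $\RR$, and set $\varphi=-1_G$. With Lebesgue integrals, the
left-hand side of \eqref{e:1} is $0$ and the right-hand side is
$-\infty$.
\end{example}

\subsection{Pliant sets}

The set $\XX$ need not be linear. This allows us to derive the
principle of B\`ui and Combettes from the case of a countable space.

\begin{example}\label{ex:bc}
Adopt the hypotheses of \cite[Theorem~1.2]{Bui23}. In particular,
$\XX$ is a vector space, $\overline x\in\XX$,
$\II(\overline x)<\pinf$, and
$m=\inf_n\varphi(\cdot,\overline x(\cdot)+x_n(\cdot))$ a.e. Moreover,
there are sets $\Omega_k\uparrow\Omega$ of finite measure such that
\begin{equation}\label{e:bc}
1_Ax_n\in\XX\;\;\text{whenever}\;\;\FF\ni A\subset\Omega_k\;\;
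\text{and}\;\;\overline{x_n(A)}\;\text{is compact}.
\end{equation}
Then \eqref{e:1} follows from Theorem~\ref{t:2}\ref{t:2i}.
\end{example}
\begin{proof}
Let $\XS'=\NN\cup\{*\}$ be discrete, set $x_*=0$, and define
$\varphi'(\omega,n)=\varphi(\omega,\overline x(\omega)+x_n(\omega))$.
Let $\XX'$ consist of the $\FF$-measurable mappings
$\nu\colon\Omega\to\XS'$ with finite range such that, for each
$n\in\NN$, the set $[\nu=n]$ lies in some $\Omega_k$ and has a
relatively compact image under $x_n$. The constant $*$ belongs to
$\XX'$, so $\varphi'$ is feasible. Given a measurable
$\zeta\colon\Omega\to\XS'$, $A\in\Ff$, and $\varepsilon>0$, the Radon
property gives $B\in\FF$ inside some $A\cap\Omega_k$, with
$\mu(A\smallsetminus B)\leq\varepsilon$, on which $\zeta$ is
$\FF$-measurable with finite range and each $x_n$, $n\in\zeta(B)$, has
relatively compact range. Then $[\zeta,\nu]_B\in\XX'$ for every
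$\nu\in\XX'$, so $\XX'$ is almost decomposable. By \eqref{e:bc},
$\overline x+\sum_n1_{[\nu=n]}x_n\in\XX$ for every $\nu\in\XX'$. Hence
$\inf\II(\XX)\leq\inf\mathfrak I_{\varphi'}(\XX')=\int_\Omega m\,d\mu$.
\end{proof}

\begin{example}\label{ex:b1}
Let $\Omega=[0,1]$ carry Lebesgue measure, let $\XS=\RR$, and let
$\XX$ be the space of bounded functions of the first Baire class. Then
\eqref{e:1} holds for every feasible integrand, although \eqref{e:bc}
holds only if every $x_n$ vanishes a.e.
\end{example}
\begin{proof}
If $K$ is compact and $(z-x)|_K$ is continuous, then
$1_K(z-x)\in\XX$. By Lusin's theorem, $\XX$ is therefore almost
decomposable. Now suppose that $x_n$ does not vanish a.e. Some
$\Omega_k$ contains a nonempty compact set $K$ on which $x_n$ is
continuous and nowhere zero, and whose nonempty relatively open
subsets have positive measure. Take a Borel set $A\subset K$ such that
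$A$ and $K\smallsetminus A$ both meet each of these subsets in
positive measure. If a function equals $1_Ax_n$ a.e., its restriction
to $K$ has no point of continuity. By Baire's theorem, it is not in
$\XX$.
\end{proof}

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item
A compliant space in the sense of \cite[Definition~4.1]{Bui23} is
almost decomposable, since it contains $x+1_B(z-x)$ whenever $B$ has
finite measure and $(z-x)(B)$ is relatively compact. Hence normality
can be deleted from \cite[Theorem~5.1]{Bui23}.
Example~\ref{ex:b1} shows that compliance is not necessary either.
\item
In a nonseparable complete metric space,
Theorem~\ref{t:2}\ref{t:2iii} says exactly when the essential infimum
in \cite[Theorem~2.1]{Ruf22} can be replaced by the pointwise infimum
for all jointly measurable integrands.
\item
Theorem~\ref{t:1} is exact in every Hausdorff space. However, outside
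the completely metrizable case, we do not have an intrinsic
description of the spaces in which all integrands are tight.
\end{enumerate}
\end{remark}

\section{Conjugates and subdifferentials on vector spaces of mappings}
\label{sec:6}

We now treat two classes of integrands together: all integrands, and
the convex ones. A mapping is \emph{negligible} if it vanishes a.e.

\begin{assumption}\label{a:2}\
\begin{enumerate}[label={\rm[\Alph*]}]
\item
$\XS$ is a real vector space with a Souslin topology for which the
addition is $\BE_\XS\otimes\BE_\XS$-measurable and the homotheties are
Borel.
\item
$\XX$ is a vector subspace of $\LL(\Omega;\XS)$. It contains the
negligible mappings (adding them changes none of the integrals below).
\item
$\YY$ is a set of mappings from $\Omega$ to the linear forms on $\XS$,
and $0\in\YY$. For every $y\in\YY$, the function
$(\omega,\xs)\mapsto\pair{\xs}{y(\omega)}$ is an integrand and, for
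every $x\in\XX$, $\pair{x(\cdot)}{y(\cdot)}$ is integrable, with
integral denoted by $\pair{x}{y}$.
\item
One of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item
$\Lambda=\{0,1\}$ and $\Phi$ is the class of all feasible integrands.
\item
$\Lambda=[0,1]$, $\XS$ is a locally convex topological vector space,
and $\Phi$ is the class of feasible integrands whose sections
$\varphi_\omega=\varphi(\omega,\cdot)$ have convex epigraphs.
\end{enumerate}
\end{enumerate}
\end{assumption}

Conjugates and subdifferentials are taken with respect to these
pairings. Thus $\II^*(y)=\sup_{x\in\XX}(\pair{x}{y}-\II(x))$ and, if
$\II(x)\in\RR$, then $y\in\partial\II(x)$ means that
$\II(x)+\II^*(y)=\pair{x}{y}$. The same definitions apply to
$\varphi_\omega$.

\begin{theorem}\label{t:4}
Under Assumption~\ref{a:2}, the following are equivalent:
\begin{enumerate}
\item\label{t:4i}
For every nonnegligible $z\in\LL(\Omega;\XS)$, there is a measurable
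function $\rho\colon\Omega\to\Lambda$ such that $\rho z$ is
nonnegligible and belongs to $\XX$.
\item\label{t:4ii}
The rule \eqref{e:1} holds for every $\varphi\in\Phi$.
\item\label{t:4iii}
For every $\varphi\in\Phi$ and every $y\in\YY$,
$\II^*(y)=\int_\Omega\varphi_\omega^*(y(\omega))\,\mu(d\omega)$.
\item\label{t:4iv}
For every $\varphi\in\Phi$, every $x\in\XX$ such that $\II(x)\in\RR$,
and every $y\in\YY$, we have $y\in\partial\II(x)$ if and only if
$y(\omega)\in\partial\varphi_\omega(x(\omega))$ for almost every
$\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:4i}$\Rightarrow$\ref{t:4ii}:
Fix $z\in\LL(\Omega;\XS)$ and $A\in\Ff$. Let $\mathcal R$ be the set
of measurable functions $\rho\colon\Omega\to\Lambda$ such that
$\rho\leq1_A$ and $\rho z\in\XX$. Starting from $\rho_0=0$, choose
$\rho_{n+1}\in\mathcal R$ such that $\rho_{n+1}\geq\rho_n$ and
\begin{equation}
\int_\Omega\rho_{n+1}\,d\mu\geq
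\sup\bigg\{\int_\Omega\rho\,d\mu\;\bigg|\;
\rho_n\leq\rho\in\mathcal R\bigg\}-2^{-n}.
\end{equation}
We claim that $\theta=1_A-\lim\rho_n$ is negligible. If not, there is
a nonnegligible $\tau\in\mathcal R$ such that $\tau\leq\theta$: take
$\tau=\theta$ if $\theta z$ is negligible, and otherwise
$\tau=\rho\theta$, where $\rho$ is obtained by applying \ref{t:4i} to
$\theta z$. Then $\rho_n+\tau\in\mathcal R$, and so
$\int(\rho_{n+1}-\rho_n)d\mu\geq\int\tau\,d\mu-2^{-n}$ for every $n$.
This contradicts the bound $\int\rho_n\,d\mu\leq\mu(A)$.

Now let $\varphi\in\Phi$, let $\overline x\in\XX$ satisfy
$\II(\overline x)<\pinf$, and set
$\vartheta=\varphi(\cdot,\overline x(\cdot))$. Let
$w\in\LL(\Omega;\XS)$ and $\varrho\in\LL^1$ satisfy
$\varphi(\cdot,w(\cdot))\leq\varrho$ a.e., let $\varepsilon>0$, and
choose $A\in\Ff$ such that
$\int_{\complement A}(\vartheta^++|\varrho|)d\mu\leq\varepsilon$.
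Construct $(\rho_n)$ as above for $z=w-\overline x$. Then
$x_n=\overline x+\rho_nz\in\XX$ and
\begin{equation}
\varphi(\cdot,x_n(\cdot))\leq\rho_n\varrho+(1-\rho_n)\vartheta^+
\quad\text{a.e.},
\end{equation}
trivially if $\Lambda=\{0,1\}$ and by convexity if $\Lambda=[0,1]$.
Dominated convergence gives
$\inf\II(\XX)\leq\int_\Omega\varrho\,d\mu+\varepsilon$. Hence
$\inf\II(\XX)=\inf\II(\LL(\Omega;\XS))$, which equals
$\int_\Omega m\,d\mu$ by Theorem~\ref{t:2}\ref{t:2i}.

\ref{t:4ii}$\Rightarrow$\ref{t:4iii}:
Apply \eqref{e:1} to
$(\omega,\xs)\mapsto\varphi(\omega,\xs)-\pair{\xs}{y(\omega)}$, which
belongs to $\Phi$. Its pointwise infimum
$\omega\mapsto-\varphi_\omega^*(y(\omega))$ is measurable by
Theorem~\ref{t:2}\ref{t:2i} and has an integrable positive part.

\ref{t:4iii}$\Rightarrow$\ref{t:4iv}:
The function $\omega\mapsto\varphi_\omega(x(\omega))+
\varphi_\omega^*(y(\omega))-\pair{x(\omega)}{y(\omega)}$ is measurable
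and nonnegative a.e., and its integral is
$\II(x)+\II^*(y)-\pair{x}{y}$. It vanishes a.e.\ if and only if this
integral is $0$.

\ref{t:4iv}$\Rightarrow$\ref{t:4i}:
Suppose that \ref{t:4i} fails for some $z$. It then fails for $1_Az$
whenever $A\subset[z\neq\mathsf 0]$ and $0<\mu(A)<\pinf$. We may thus
assume that $A=[z\neq\mathsf 0]$ has finite positive measure. Define
\begin{equation}
\varphi(\omega,\xs)=
\begin{cases}
(1-t)1_A(\omega),&\text{if}\;\xs=tz(\omega)\;
\text{for some}\;t\in\Lambda;\\
\pinf,&\text{otherwise.}
\end{cases}
\end{equation}
If $\Lambda=\{0,1\}$, then $\varphi$ is measurable because $\XS$
admits a Borel injection into $\RR$. If $\Lambda=[0,1]$, the Souslin
space $\XS\smallsetminus\{\mathsf 0\}$ is Lindel\"of, so a sequence
$(\ell_k)$ of continuous linear forms separates the points of $\XS$.
After shrinking $A$ and renumbering, we may assume that $\ell_0\circ z$
does not vanish on $A$. For $\omega\in A$, the only possible value of
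$t$ is then $\ell_0(\xs)/\ell_0(z(\omega))$, and the condition
$\xs=tz(\omega)$ is tested by the forms $\ell_k$. So $\varphi$ is
measurable in this case too, and its sections are convex. In both
cases, $\II(0)=\mu(A)$ and $\varphi\in\Phi$.

If $x\in\XX$ and $\II(x)<\pinf$, then $x=\rho z$ a.e., where the
measurable function $\rho=1_A(1-\varphi(\cdot,x(\cdot)))$ takes almost
all its values in $\Lambda$. By the choice of $z$, $x$ is negligible.
Hence $0$ minimizes $\II$ over $\XX$, that is, $0\in\partial\II(0)$.
However, for every $\omega\in A$,
$\varphi_\omega(z(\omega))=0<1=\varphi_\omega(\mathsf 0)$, so that
$0\notin\partial\varphi_\omega(\mathsf 0)$. This contradicts
\ref{t:4iv}.
\end{proof}

\begin{example}
Let $\Omega=[0,1]$ carry Lebesgue measure, let $\XS=\RR^N$, and let
$\XX$ consist of the mappings equal a.e.\ to a simple one. If $N=1$,
Theorem~\ref{t:4}\ref{t:4i} holds for $\Lambda=[0,1]$, and it fails
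for $\Lambda=\{0,1\}$ with $z(\omega)=\omega$. The rules are thus
valid for all convex integrands, but not for all integrands. If $N=2$,
the mapping $z(\omega)=(1,\omega)$ shows that they fail even for
convex integrands.
\end{example}

\begin{remark}
Compliant spaces satisfy Theorem~\ref{t:4}\ref{t:4i} with
$\Lambda=\{0,1\}$. Theorem~\ref{t:4} therefore contains the conjugate
and subdifferential rules of \cite[Theorem~6.5]{Bui23}, and with them
the earlier ones of \cite{Rock76,Vala75}. It removes normality and
$\sigma$-finiteness, and it replaces compliance by a condition which
is also necessary.
\end{remark}

\end{document}
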